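\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\En}{\mathcal E_n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The degree of the commuting variety]
{The commuting variety, random pipe dreams\\ and asymptotics of the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d_n$ be the degree of the variety of pairs of commuting complex
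$n\times n$ matrices. We prove that
\[
d_n=2^{n^2}\Bigl(\frac{e^{3/2}+o(1)}{2\sqrt{\pi n}}\Bigr)^{n}.
\]
The number $2^{-n^2}d_n$ is the probability that $n$ pipes of a uniformly
random pipe dream all reach prescribed exits. We show that this probability
is $e^{n+o(n)}$ times the product of the probabilities for the individual pipes.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

In \cite{K}, A.\,Knutson studied the degree $d_n$ of the commuting variety
\[
C_n=\{(A,B)\in\mathfrak{gl}_n(\C)\times\mathfrak{gl}_n(\C)\ |\ AB=BA\}.
\]
The sequence $d_n$ begins with $1,\ 3,\ 31,\ 1145,\ 154881$. J.\,de Gier and
B.\,Nienhuis \cite{dGN} noticed these numbers in the ground state of the Brauer
loop model, and the coincidence was explained in \cite{DZ,KZ1}. A.\,Garbali and
P.\,Zinn-Justin \cite{GZ} expressed $d_n$ by a symmetrization formula and as a
sum over lattice paths, see also \cite{KZ2}. In this paper we determine how
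$d_n$ grows.

The variety $C_n$ is a component of a complete intersection of $n^2-n$ quadrics
\cite{K}, so $d_n\le 2^{n^2-n}$. The leading order $\log d_n\sim n^2\log2$ is
not claimed as new, cf.\ \cite{DZ,GZ}. To our knowledge, no further term of
$\log d_n$ was known. Our main result gives the next two terms, and so determines
$d_n$ up to a subexponential factor.

\begin{thm}\label{main}
As $n\to\infty$, we have
\[
\log d_n=n^2\log 2-\frac12\,n\log n+\Bigl(\frac32-\log(2\sqrt\pi)\Bigr)n+o(n).
\]
\end{thm}

By Stirling's formula, the theorem is equivalent to
\begin{equation}\label{product}
2^{-n^2}d_n=e^{\,n+o(n)}\prod_{a=1}^n\frac1{\sqrt{4\pi a}}\,.
\end{equation}

In Section \ref{sec degree}, we identify the left-hand side of \eqref{product}
with the probability that, in a random pipe dream, the pipe entering row $a$
leaves through column $a$ for all $a\le n$. This is a variant of the formulas of
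\cite{GZ,KZ2}, and we include a short proof. For a single pipe the probability is
asymptotic to $1/\sqrt{4\pi a}$. Thus \eqref{product} says that the interaction
of the pipes contributes a factor $e$ per pipe.

In Section \ref{sec pipes}, we prove our main tool, Theorem \ref{thm product}.
It bounds the expectation of a product of slowly varying functions of the pipes
by the product of their expectations. In Section \ref{sec upper}, we combine it
with the censoring inequality of \cite{PW} and obtain the upper bound in
\eqref{product}. In Section \ref{sec lower}, we show that Theorem
\ref{thm product} is sharp for certain even test functions and obtain the lower
bound. Three auxiliary lemmas are proved in Section \ref{sec proofs}.

The change of measure in Section \ref{sec pipes}, and the replacement of a local
quantity by a spatial average, follow the pattern of hydrodynamic large
deviations \cite{KOV}. The Gronwall argument in Section \ref{sec lower} is
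modeled on the relative entropy method \cite{Y}. Those papers treat
indistinguishable particles or a single conserved field. Here all $n$ pipes are
distinguishable, and we prove the estimates that we need directly.

\section{The degree and pipe dreams}\label{sec degree}

\subsection{Equivariant class}
The variety $C_n$ is irreducible of dimension $n^2+n$, see \cite{MT,G}. For a
function of $z=(z_1,\dots,z_n)$, let $\Sym$ denote the sum over all
permutations of the variables. Put
\[
D_n(z)=\frac1{n!}\,\Sym\prod_{i<j}\frac{(1+z_i-z_j)^2\,(2-z_i+z_j)}{z_i-z_j}\,.
\]

\begin{lem}[cf.\ \cite{GZ}]\label{lem class}
The function $D_n$ is a polynomial, and $d_n=D_n(0)$.
\end{lem}

\begin{proof}
Let the diagonal torus act on $\mathfrak{gl}_n^2$ by conjugation and let
$\C^\times$ act by scaling. We set the scaling weight equal to $1$, so the
$(i,j)$ entries have weight $1+z_i-z_j$. Let $\mathcal B$ be the space of triples
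$(F,A,B)$, where $F$ is a complete flag preserved by $A$ and $B$. The commutator
$[A,B]$ is a section of the bundle on $\mathcal B$ whose fiber consists of the
nilpotent operators preserving $F$. The localized Euler class of this section
\cite[Section 14.1]{F} has dimension $n^2+n$. Its push-forward to
$\mathfrak{gl}_n^2$ is supported on $C_n$, and hence is a multiple of $[C_n]$.

Where $A$ has distinct eigenvalues, the map $B\mapsto[A,B]$ is onto the fiber.
There the section is transversal to zero, and its zero locus covers $C_n$ with
degree $n!$. So the push-forward equals $n!\,[C_n]$. We compute it by
localization on the flag variety. At the flag preserved by the lower triangular
matrices, each pair $i<j$ gives the normal weight $1+z_i-z_j$ twice, the weight
$2-z_i+z_j$ of the bundle, and the tangent weight $z_i-z_j$. Hence the
equivariant class of $C_n$ is $D_n(z)$. Its value at $z=0$ is the degree.
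\end{proof}

\subsection{Pipe dreams}
Consider the cells $(i,j)$ of an $n\times n$ square, numbered as the entries of a
matrix. A \emph{pipe dream} puts one of two tiles in each cell. A \emph{cross}
joins the left edge to the right edge and the bottom edge to the top edge. A
\emph{bump} joins the left edge to the top edge and the bottom edge to the right
edge. Two pipes may cross any number of times. \emph{Pipe $a$} is the pipe
entering the cell $(a,1)$ from the left.

A pipe dream has \emph{type} $\pi\in S_n$ if pipe $a$ leaves through the top of
column $\pi(a)$ for $a=1,\dots,n$. Give a bump the weight $1$, and a cross in the
cell $(i,j)$ the weight $x_i-y_j$. Let $Z_\pi(x;y)$ be the sum, over the pipe
dreams of type $\pi$, of the products of these weights.

Let $s_i=(i,i+1)$, and let $w_0\in S_n$ be the longest permutation. With
$\alpha_i=z_i-z_{i+1}$, define operators on rational functions of $z$,
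\[
T_i=s_i+\frac1{\alpha_i}(1-s_i),\qquad \bar T_i=s_i-\frac1{\alpha_i}(1-s_i).
\]
It is well known that each family satisfies the Coxeter relations of $S_n$. This
defines $T_u$ and $\bar T_u$ for $u\in S_n$. A superscript will indicate the
variables on which an operator acts.

\begin{lem}\label{lem exchange}
We have $Z_{\pi s_i}=T^x_iZ_\pi$, \ $Z_{s_i\pi}=\bar T^y_iZ_\pi$, and
\[
Z_{w_0}=\prod_{i+j\le n}(x_i-y_j)\prod_{i+j>n+1}(1+x_i-y_j).
\]
\end{lem}

\begin{proof}
Attach an extra tile to the left ends of rows $i,i+1$, with bump weight $1$ and
cross weight $c=x_{i+1}-x_i$. The Yang--Baxter equation
\[
(1+cs_1)(1+(c+c')s_2)(1+c's_1)=(1+c's_2)(1+(c+c')s_1)(1+cs_2)
\]
moves this tile to the right ends of the rows and exchanges $x_i$ with
$x_{i+1}$. There the tile meets none of the pipes $1,\dots,n$, so it contributes
the factor $1+c$. Thus $Z_\pi+cZ_{\pi s_i}=(1+c)s_i^xZ_\pi$, which is the first
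relation. The second follows in the same way, by moving a tile with
$c=y_i-y_{i+1}$ from the top of columns $i,i+1$ to the bottom.

In a pipe dream of type $w_0$, induction on $a$ shows that pipe $a$ runs along
row $a$ to column $n+1-a$ and then goes straight up. This forces crosses for
$i+j\le n$ and bumps for $i+j=n+1$. The other tiles are arbitrary.
\end{proof}

\subsection{Orthogonality}
Write $T_u=\sum_\sigma c_{u,\sigma}\,\sigma$ and
$\bar T_u=\sum_\sigma\bar c_{u,\sigma}\,\sigma$. The coefficients are rational
functions of the differences $z_i-z_j$, and vanish unless $\sigma\le u$ in the
Bruhat order. Put
\[
M_{\sigma,\tau}=\sum_{u\in S_n}c_{u,\sigma}\,\bar c_{uw_0,\tau}\,.
\]
The next lemma is a form of the orthogonality relations of \cite{LLT,RTV}. Its
proof borrows an argument from \cite{RTV}: a matrix that is triangular for every
translate of the Bruhat order is diagonal.

\begin{lem}\label{lem ortho}
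We have $M_{\sigma,\tau}=0$ unless $\tau=\sigma w_0$, and
\[
M_{\sigma,\sigma w_0}=\sigma\Bigl(\,\prod_{i<j}\frac{1+z_i-z_j}{z_i-z_j}\Bigr).
\]
\end{lem}

\begin{proof}
Let $s=s_i$ and $\alpha=\alpha_i$. From $(\alpha-1)s=\alpha T_i-1$ and
$(\alpha+1)s=\alpha\bar T_i+1$ we get
\[
s(c_{u,\sigma})=\frac{\alpha\,c_{su,s\sigma}-c_{u,s\sigma}}{\alpha-1}\,,\qquad
s(\bar c_{v,\tau})=\frac{\alpha\,\bar c_{sv,s\tau}+\bar c_{v,s\tau}}{\alpha+1}\,.
\]
Multiply these for $v=uw_0$ and sum over $u$. The mixed terms cancel, so
$s(M_{\sigma,\tau})=M_{s\sigma,s\tau}$. Hence
$\rho(M_{\sigma,\tau})=M_{\rho\sigma,\rho\tau}$ for all $\rho\in S_n$.

Only the terms with $\sigma\le u\le\tau w_0$ contribute to $M_{\sigma,\tau}$. So
$M_{\sigma,\tau}\ne0$ implies $\rho\sigma\le\rho\tau w_0$ for all $\rho$, and the
choice $\rho=w_0\sigma^{-1}$ gives $\tau=\sigma w_0$. Finally,
$M_{\mathrm{id},w_0}=\bar c_{w_0,w_0}=\prod_{i<j}(1+(z_i-z_j)^{-1})$.
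\end{proof}

\begin{thm}[cf.\ \cite{GZ,KZ2}]\label{thm count}
The degree $d_n$ equals the number of $n\times n$ pipe dreams of type
$\mathrm{id}$.
\end{thm}

\begin{proof}
By Lemma \ref{lem exchange}, $Z_{\mathrm{id}}=T_u^x\,\bar T^y_{uw_0}Z_{w_0}$ for
every $u$. Sum over $u$ and substitute $x_i=z_i+1$, $y_i=z_i$. Under this
substitution $w_0^yZ_{w_0}$ becomes $\prod_{i<j}(1+z_i-z_j)(2-z_i+z_j)$. By Lemma
\ref{lem ortho}, $Z_{\mathrm{id}}$ becomes $D_n(z)$. At $z=0$ all the weights
equal $1$, and we apply Lemma \ref{lem class}.
\end{proof}

\begin{example}
Let $n=2$. The pipe dreams of type $\mathrm{id}$ have the sets of crosses
$\varnothing$, $\{(2,2)\}$ and $\{(1,2),(2,1)\}$. We have
$D_2(z)=3-(z_1-z_2)^2$ and $d_2=3$.
\end{example}

\section{Random pipes}\label{sec pipes}

\subsection{Pipes as walks}
Fill all the cells $(i,j)$, $i\in\Z$, $j\ge1$, with independent tiles, each a
cross or a bump with probability $1/2$. Denote this measure by $\PP$ and its
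expectation by $\EE$. Let $\En$ be the event that pipe $a$ passes through the top
edge of the cell $(1,a)$ for $a=1,\dots,n$. Pipes move only up and to the right,
so Theorem \ref{thm count} says that
\begin{equation}\label{prob}
\PP(\En)=2^{-n^2}d_n .
\end{equation}

We say that the cell $(i,j)$ has \emph{time} $t=j-i$ and \emph{place} $x=i+j$.
At each time $t\ge1-a$, pipe $a$ visits one cell. Let $X_a(t)$ be its place, so
that $X_a(1-a)=a+1$. A cell contains at most two pipes.

Let $\F_t$ be generated by the tiles of time less than $t$. Given $\F_t$, each
step $\eps_a=X_a(t+1)-X_a(t)$ is a uniform sign. Steps made from different cells
are independent, and two pipes in the same cell make opposite steps. In
particular, each pipe is a simple random walk. We write $\Sigma_m$ for a sum of
$m$ independent uniform signs.

\subsection{Change of measure}\label{sec change}
Fix $\beta$ with $n^{-1/2}\le\beta\le1/2$. For $a=1,\dots,n$, fix an integer
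$t_a\in[1-a,n]$ and a function $g_a=e^{\psi_a}$ on $\R$ such that
\begin{equation}\label{regular}
|\psi_a'|\le\beta,\qquad \psi_a'\ \text{ is $\beta^2$-Lipschitz}.
\end{equation}
In this section all implied constants are absolute. Define
\[
h_a(t,x)=\EE\,g_a(x+\Sigma_{t_a-t}),\qquad
b_a(t,x)=\frac{h_a(t+1,x+1)-h_a(t+1,x-1)}{2h_a(t,x)}\,,
\]
for $t\le t_a$ and for $t<t_a$, respectively. For $\eps=\pm1$ we have
\begin{equation}\label{step}
h_a(t+1,x+\eps)=h_a(t,x)\,(1+\eps\,b_a(t,x)).
\end{equation}

\begin{lem}\label{lem b}
We have $|b_a|\le\beta$, and $b_a(t,\cdot)$ is $3\beta^2$-Lipschitz. If
$t+1<t_a$, then
\[
b_a(t+1,x+\eps)-b_a(t,x)=\gamma\,(\eps-b_a(t,x)),\qquad\eps=\pm1,
\]
where $\gamma$ does not depend on $\eps$ and $|\gamma|\le3\beta^2$.
\end{lem}

\begin{proof}
The inequalities $|g'|\le\beta g$ and $|g''|\le2\beta^2g$ (almost everywhere)
hold for $g_a$ and are preserved by averaging. So the first two derivatives of
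$\log h_a(t,\cdot)$ are bounded by $\beta$ and $3\beta^2$. The first two claims
follow, since
\[
b_a(t,x)=\tanh\Bigl(\frac12\log\frac{h_a(t+1,x+1)}{h_a(t+1,x-1)}\Bigr).
\]
The value of $h_ab_a$ at $(t,x)$ is the average of its values at $(t+1,x\pm1)$.
By \eqref{step}, this means that $b_a(t,x)$ is the mean of $b_a(t+1,x+\eps)$ when
the sign $\eps$ has mean $b_a(t,x)$. This gives the last claim, with
$2\gamma=b_a(t+1,x+1)-b_a(t+1,x-1)$.
\end{proof}

Call pipe $a$ \emph{active} at time $t$ if $1-a\le t<t_a$. When the time is
understood, we write $b_a$ for $b_a(t,X_a(t))$. A \emph{meeting} is an unordered
pair of active pipes in the same cell. For $1-n\le t\le n$, put
\[
H_t=\prod_{a=1}^nh_a(t^a,X_a(t^a)),\qquad
W_t=-\sum_{s<t}\ \sum_{\substack{\text{meetings }\{a,a'\}\\ \text{at time }s}}
\log(1-b_ab_{a'}),
\]
where $t^a$ is the point of $[1-a,t_a]$ nearest to $t$. Then
\[
H_n=\prod_ag_a(X_a(t_a)),\qquad H_*:=H_{1-n}=\prod_a\EE\,g_a(X_a(t_a)).
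\]

By \eqref{step}, $H_{t+1}/H_t$ is the product of $1+\eps_ab_a$ over the active
pipes. The factor coming from a cell has conditional mean $1-b_ab_{a'}$ if the
cell contains a meeting, and mean $1$ otherwise. Hence $H_te^{W_t}/H_*$ is a
positive martingale with mean $1$. Let $\QQ$ be the measure with this density on
$\F_t$. For an $\F_t$-measurable function $\Psi\ge0$ we have
\begin{equation}\label{tilt}
\EE[H_t\Psi]=H_*\,\EE_\QQ[e^{-W_t}\Psi].
\end{equation}
Under $\QQ$, the tiles of time $t$ are still independent given $\F_t$. The
conditional law of each of them is within $O(\beta)$ of the uniform law.

\subsection{Smoothing the interaction}
Fix an integer $\ell$ with $1\le\ell\le1/\beta$, and put
\[
\kappa(r)=\frac{\max(\ell-|r|,0)}{2\ell^2}\,,\qquad
r_{aa'}=\frac{X_a(t)-X_{a'}(t)}2\in\Z .
\]
We have $\sum_{r\in\Z}\kappa(r)=1/2$. The Fourier transform of $\kappa$ is a
Fej\'er kernel, so convolution with $\kappa$ is an operator on square-summable
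sequences with spectrum in $[0,1/2]$. Define
\[
V_t=\frac12\sum_{a,a'}b_ab_{a'}\,\kappa(r_{aa'})\ \ge0,\qquad U_t=\sum_{s<t}V_s ,
\]
where $a$ and $a'$ run independently over the pipes active at time $t$. The next
proposition allows us to replace $W_t$, which has no definite sign, by $U_t\ge0$.

\begin{prop}\label{prop smooth}
For $1-n\le t\le n$ and for both signs, we have
\[
\EE_\QQ\,e^{\pm(W_t-U_t)}\le e^{O(\eta)},\qquad
\eta=n^2\beta^2\Bigl(\frac1\ell+\ell\beta\Bigr).
\]
\end{prop}

\begin{proof}
For $r\in\Z$, put
\[
G(r)=2\sum_{r'\in\Z}\kappa(r')\,|r-r'|-|r|.
\]
This function is even and vanishes for $|r|\ge\ell$. It satisfies
$|G|\le\ell$ and $|G(r+1)-G(r)|\le2$, and its second difference is
$4\kappa(r)-2\delta_{r,0}$. Under $\PP$, a nonzero $r=r_{aa'}$ changes in one step
by $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$, while $r=0$ changes to
$\pm1$. So the mean increment of $G(r)$ under $\PP$ is
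\begin{equation}\label{generator}
\kappa(r)-(1-\kappa(0))\,\delta_{r,0}\,.
\end{equation}

For a pipe active at time $t$, put $\delta_a=b_a(t+1,X_a(t+1))-b_a$ if $t+1<t_a$,
and $\delta_a=0$ otherwise. By Lemma \ref{lem b},
\begin{equation}\label{delta}
\delta_a=O(\beta^2),\qquad\EE_\QQ[\delta_a\,|\,\F_t]=O(\beta^3).
\end{equation}
Let $r^+_{aa'}$ be the value of $r_{aa'}$ at time $t+1$. Summing over the pipes
active at time $t$, define
\[
\Phi_t=\sum_{a<a'}b_ab_{a'}G(r_{aa'}),\qquad
\Phi_t^+=\sum_{a<a'}(b_a+\delta_a)(b_{a'}+\delta_{a'})\,G(r^+_{aa'}).
\]
Only pairs with $|r_{aa'}|\le\ell$ contribute, and each pipe belongs to $O(\ell)$
such pairs.

We first compute the conditional mean of $\Phi_t^+-\Phi_t$. The contribution of
a pair is
\[
b_ab_{a'}\bigl(G(r^+)-G(r)\bigr)+\Delta\,\bigl(G(r^+)-G(r)\bigr)+\Delta\,G(r),
\qquad\Delta=\delta_ab_{a'}+b_a\delta_{a'}+\delta_a\delta_{a'}.
\]
Under $\QQ$, the first term has conditional mean $b_ab_{a'}$ times
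\eqref{generator}, plus $O(\beta^3)$. By \eqref{delta}, the second term is
$O(\beta^3)$, and the third has conditional mean $O(\ell\beta^4)=O(\beta^3)$. We
sum over the $O(n\ell)$ pairs. The terms with $\kappa(0)$, including the diagonal
terms of $V_t$, amount to $O(n\beta^2/\ell)$. Also
$-\log(1-b_ab_{a'})=b_ab_{a'}+O(\beta^4)$. Therefore
\begin{equation}\label{drift}
\EE_\QQ[\Phi_t^+\,|\,\F_t]-\Phi_t=V_t-(W_{t+1}-W_t)+O(\eta/n).
\end{equation}

Next, $\Phi_{t+1}$ differs from $\Phi_t^+$ only by the terms involving a pipe
that becomes active or inactive at time $t+1$. Each pipe does so at most twice,
and its terms add up to $O(\ell^2\beta^2)$. Moreover, $\Phi_t=O(n\ell^2\beta^2)$.
Since $\ell\beta\le1\le n\beta^2$, we get
\[
\sum_{s<t}(\Phi_s^+-\Phi_s)=O(n\ell^2\beta^2)=O(\eta).
\]
There are at most $2n$ time steps. Summing \eqref{drift}, we obtain
\[
W_t-U_t=\sum_{s<t}\xi_s+O(\eta),\qquad \xi_s=\Phi_s^+-\EE_\QQ[\Phi_s^+\,|\,\F_s].
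\]

Given $\F_s$, the variable $\Phi_s^+$ is a function of at most $n$ independent
tiles. Changing one tile moves at most two pipes to a neighboring cell and
changes their $\delta_a$ by $O(\beta^2)$. So it changes $\Phi_s^+$ by
$O(\ell(\beta^2+\ell\beta^3))=O(\ell\beta^2)$. If a function $\Psi$ of
independent variables changes by at most $c_i$ when the $i$-th variable is
changed, then $\log\EE\,e^{\Psi-\EE\Psi}\le\sum c_i^2/8$, see \cite{M}. Hence
\[
\EE_\QQ[e^{\pm\xi_s}\,|\,\F_s]\le e^{O(n\ell^2\beta^4)}\le e^{O(\eta/n)}.
\]
Applying this successively for all $s<t$ proves the proposition.
\end{proof}

\subsection{Product inequality}

\begin{thm}\label{thm product}
For $a=1,\dots,n$, let $t_a\in[1-a,n]$ be an integer, and let $g_a$ be a
positive function on $\R$ such that $\log g_a$ is $n^{-4/9}$-Lipschitz. Then for
all large $n$,
\[
\EE\prod_{a=1}^ng_a(X_a(t_a))\ \le\ e^{O(n^{0.96})}\prod_{a=1}^n\EE\,g_a(X_a(t_a)).
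\]
\end{thm}

\begin{proof}
Replace $\log g_a(x)$ by its average over $[x-n^{2/5},\,x+n^{2/5}]$. This changes
it by at most $n^{-2/45}$, so both sides change by a factor
$e^{O(n^{43/45})}$. The new functions satisfy \eqref{regular} with
$\beta=n^{-19/45}$. Take $\ell=\lceil\beta^{-1/2}\rceil$. Then
$\eta=O(n^2\beta^{5/2})=O(n^{17/18})$. Since $U_n\ge0$, formula \eqref{tilt} and
Proposition \ref{prop smooth} give
\[
\EE H_n=H_*\,\EE_\QQ\,e^{-W_n}\le H_*\,\EE_\QQ\,e^{-(W_n-U_n)}\le H_*\,e^{O(\eta)}.
\qedhere
\]
\end{proof}

\section{Upper bound}\label{sec upper}

\subsection{Censoring}
A word $(k_1,\dots,k_m)$ defines a random permutation
$s_{k_m}^{\,\omega_m}\cdots s_{k_1}^{\,\omega_1}$, where the $\omega_i\in\{0,1\}$
are independent and uniform.

Label the left and top edges of the cell $(i,j)$ by $i+j-1$, and its bottom and
right edges by $i+j$. A bump preserves the labels of its pipes, and a cross
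exchanges them. Reading the $n\times n$ square by rows from the bottom, we get the
concatenation of the words
\begin{equation}\label{rows}
(i,i+1,\dots,i+n-1),\qquad i=n,n-1,\dots,1.
\end{equation}
The event $\En$ says that the corresponding permutation in $S_{2n}$ fixes
$1,\dots,n$. Such permutations form a lower set in the Bruhat order.

The following lemma is the censoring inequality of \cite{PW}, see \cite{L} for
the case of permutations. We recall the proof.

\begin{lem}\label{lem censor}
The law of the permutation defined by a word is a nonincreasing function for the
Bruhat order. Deleting letters from the word does not decrease the probability of
any lower set.
\end{lem}

\begin{proof}
The operator $(\Pi_kf)(\pi)=(f(\pi)+f(s_k\pi))/2$ is self-adjoint. It preserves
nonincreasing functions, since the maps $\pi\mapsto\min(\pi,s_k\pi)$ and
$\pi\mapsto\max(\pi,s_k\pi)$ preserve the order, by the lifting property
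\cite[Proposition 2.2.7]{BB}. The law is
$\Pi_{k_m}\cdots\Pi_{k_1}\delta_{\mathrm{id}}$, which gives the first claim.

Single out one letter $k$. The probability of a lower set has the form
$\langle\Pi_k\mu,f\rangle$ with nonincreasing $\mu$ and $f$. Deleting the letter
adds to it
\[
\langle\mu-\Pi_k\mu,f\rangle=\frac12\sum_{\pi<s_k\pi}
\bigl(\mu(\pi)-\mu(s_k\pi)\bigr)\bigl(f(\pi)-f(s_k\pi)\bigr)\ge0.\qedhere
\]
\end{proof}

\begin{lem}\label{lem sweep}
Let $L\ge2$ and $q\ge160L^2\log L$. For the word $(1,2,\dots,L-1)$ repeated $q$
times, every element of $S_L$ has probability at most $2e/L!$.
\end{lem}

Lemma \ref{lem sweep} is proved in Section \ref{pf sweep}.

\subsection{Blocks}

\begin{prop}\label{prop upper}
We have $\ \PP(\En)\le e^{\,n+O(n^{0.97})}\prod_{a=1}^n(4\pi a)^{-1/2}$.
\end{prop}

\begin{proof}
Let $L=\lfloor n^{0.48}\rfloor$, $q=\lceil160L^2\log L\rceil$ and
$n'=L\lfloor(n-q)/L\rfloor$. Divide $I=\{q+1,\dots,q+n'\}$ into blocks of $L$
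consecutive integers, and let $B_a$ be the block containing $a\in I$. Let $\pi'$
be the permutation defined by the rows $i>q$. Let $\mathcal E'$ be the event that
$\pi'(a)\in B_a$ for all $a\in I$.

In the words \eqref{rows} with $i\le q$, delete every letter $k$ for which $k$
and $k+1$ do not lie in a common block. The remaining letters shuffle the blocks
independently, each as in Lemma \ref{lem sweep}. For the final permutation to fix
$I$ pointwise, $\mathcal E'$ must occur and each shuffle must take one prescribed
value. By Lemmas \ref{lem censor} and \ref{lem sweep},
\begin{equation}\label{up1}
\PP(\En)\le\Bigl(\frac{2e}{L!}\Bigr)^{n'/L}\,\PP(\mathcal E')
\le(2e)^{n/L}\Bigl(\frac eL\Bigr)^{n'}\,\PP(\mathcal E').
\end{equation}

We estimate $\PP(\mathcal E')$ in the original random tiling. For $a\in I$, put
\[
t_a=\max B_a-2q,\qquad
g_a(x)=\exp\bigl(-n^{-4/9}\dist(x,[\min B_a,\max B_a])\bigr).
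\]
For the other $a$, put $g_a=1$ and $t_a=0$. If $\pi'(a)=p\in B_a$, then pipe $a$
enters row $q$ at the place $p$ and the time $p-2q$. It then makes fewer than $L$
steps until the time $t_a$, through tiles independent of the rows $i>q$. So its
mean distance from $p$ at the time $t_a$ is at most $\sqrt L$. Jensen's
inequality, applied conditionally on the rows $i>q$, gives
\begin{equation}\label{up2}
\EE\prod_ag_a(X_a(t_a))\ge\exp\bigl(-n^{5/9}\sqrt L\,\bigr)\,\PP(\mathcal E').
\end{equation}

Pipe $a\in I$ makes at least $2(a-q)-1$ steps before the time $t_a$. Every value
of $\Sigma_m$ has probability at most $\sqrt{2/(\pi m)}$. The sum of $g_a$ over
the integers of one parity is $L/2+O(n^{4/9})$. Hence
\begin{equation}\label{up3}
\EE\,g_a(X_a(t_a))\le\frac{L\,(1+O(n^{-0.03}))}{\sqrt{2\pi(2(a-q)-1)}}\,.
\end{equation}
Theorem \ref{thm product} and \eqref{up1}--\eqref{up3} give
\[
\PP(\En)\le e^{O(n^{0.97})}\prod_{k=1}^{n'}\frac e{\sqrt{2\pi(2k-1)}}\,.
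\]
Since $(n-n')\log n=O(n^{0.97})$, the proposition follows.
\end{proof}

\section{Lower bound}\label{sec lower}

\subsection{Cutting along the diagonal}

\begin{lem}\label{lem CS}
For any positive functions $g_1,\dots,g_n$, we have
\[
\Bigl(\EE\prod_{a=1}^ng_a(X_a(0))\Bigr)^2\le
\PP(\En)\sum_{y}\ \prod_{a=1}^ng_a\bigl(2\lceil y_a/2\rceil\bigr)^2,
\]
where $y=(y_1,\dots,y_n)$ runs over the sequences of distinct integers.
\end{lem}

\begin{proof}
The cells of time $0$ are the diagonal cells. Let $\mu$ be the law of the vector
$(X_1(0),\dots,X_n(0))$, which is determined by the tiles below the diagonal.
Follow the pipes backwards from the top edges of the cells $(1,1),\dots,(1,n)$ to
the diagonal. By transposition, we get an independent vector with the same law.

The event $\En$ occurs if and only if the two vectors have a common value
$\mathbf x$ and the diagonal tiles join the corresponding halves of pipes. Let
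$|\mathbf x|$ be the number of distinct entries of $\mathbf x$. In each of the
$|\mathbf x|$ occupied cells exactly one of the two tiles makes the required
connection. Hence
$\PP(\En)=\sum_{\mathbf x}\mu(\mathbf x)^2\,2^{-|\mathbf x|}$.

For $\mathbf x$ in the support of $\mu$, there are exactly $2^{|\mathbf x|}$
sequences $y$ of distinct integers with $2\lceil y_a/2\rceil=x_a$ for all $a$. The
lemma now follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Test functions}\label{sec test}
Fix a positive integer $N$ and a number $R\ge\sqrt N$. From now on, implied
constants may depend on $N$ and $R$. For $v\in\{1/N,2/N,\dots,1\}$, put
\[
\varphi_v(y)=\int_0^{|y|}\min(u/v,R)\,du .
\]
For $a=1,\dots,n$, put
\[
v_a=\frac{\lceil Na/n\rceil}N\,,\qquad
g_a(x)=\exp\Bigl(-\varphi_{v_a}\Bigl(\frac{x-a-1}{\sqrt n}\Bigr)\Bigr),\qquad t_a=0.
\]
These functions satisfy \eqref{regular} with $\beta=R/\sqrt n$. We use the
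notation of Section \ref{sec pipes} for them, with $\ell=\lfloor n^{0.47}\rfloor$.
Then $\eta=O(n^{0.97})$.

For a pipe active at time $t$, define a probability distribution $p_a$ by
\[
p_a(x)=\PP(X_a(t)=x)\,\frac{h_a(t,x)}{h_a(1-a,a+1)}\,.
\]
Define the \emph{current} $J_t(x)=\sum_ap_a(x)\,b_a(t,x)$, where the sum is over
the active pipes.

\begin{lem}\label{lem current}
We have $\sum_x|J_t(x)|=o(\sqrt n)$, uniformly in $t\in[1-n,-1]$.
\end{lem}

\begin{lem}\label{lem permanent}
With $y$ as in Lemma \ref{lem CS}, we have
\[
\sum_y\ \prod_{a=1}^ng_a\bigl(2\lceil y_a/2\rceil\bigr)^2\le
e^{-n+o(n)}\prod_{a=1}^n\Bigl(\sqrt n\int_\R e^{-2\varphi_{v_a}}\Bigr).
\]
\end{lem}

Lemmas \ref{lem current} and \ref{lem permanent} are proved in Sections
\ref{pf current} and \ref{pf permanent}.

\subsection{Reverse product inequality}
Put $\theta=1/(5\beta^2)=n/(5R^2)$.

\begin{lem}\label{lem moment}
We have $\EE[H_te^{\theta V_t}]\le H_*\,e^{o(n)}$, uniformly in $t\in[1-n,-1]$.
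\end{lem}

\begin{proof}
In this proof $a$ runs over the pipes active at time $t$, and $X_a=X_a(t)$. Note
that $X_a\in[0,2n]$. Consider the random function
\[
f_0(x)=\sum_ab_a\,\kappa\bigl((x-X_a)/2\bigr).
\]
A cell contains at most two pipes, so $f_0$ belongs to the class $\mathcal L$ of
$(\beta/\ell)$-Lipschitz functions $\R\to[-\beta,\beta]$. We have
$\sum_ab_af_0(X_a)=2V_t$. Since the spectrum of convolution with $\kappa$ lies in
$[0,1/2]$, we also have
$\sum_af_0(X_a)^2\le2\sum_{x\in t+2\Z}f_0(x)^2\le2V_t$. Therefore
\begin{equation}\label{linear}
V_t\le\sum_aF_a^{f_0}(X_a),\qquad\text{where}\quad
F_a^f(x)=b_a(t,x)f(x)-\tfrac12f(x)^2 .
\end{equation}

Record the values of $f\in\mathcal L$ at the multiples of $\sqrt\ell$ in
$[0,2n]$, rounded down to multiples of $\beta/\sqrt\ell$. There are $e^{o(n)}$
possible records. Two functions with the same record differ by at most
$3\beta/\sqrt\ell$ on $[0,2n]$, so their sums $\theta\sum_aF_a^f(X_a)$ differ by
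$O(n/\sqrt\ell)=o(n)$. By \eqref{linear}, it is enough to prove that
\begin{equation}\label{fixed f}
\EE\Bigl[H_t\prod_ae^{\theta F_a^f(X_a)}\Bigr]\le H_*\,e^{o(n)}
\end{equation}
uniformly over deterministic $f\in\mathcal L$.

By Lemma \ref{lem b}, the function $\log h_a(t,\cdot)+\theta F_a^f$ has Lipschitz
constant $O(\beta+1/\ell)$, which is less than $n^{-4/9}$ for large $n$. By
Theorem \ref{thm product}, the left-hand side of \eqref{fixed f} is at most
\[
e^{o(n)}H_*\prod_a\sum_xp_a(x)\,e^{\theta F_a^f(x)}.
\]
The number $w=\theta F_a^f(x)$ satisfies
$|w|\le\frac32\theta\beta|f(x)|<1$ and $w^2\le\frac12\theta f(x)^2$. Hence
\[
e^w\le1+w+w^2\le1+\theta\,b_a(t,x)f(x).
\]
So the product over $a$ is at most $\exp\bigl(\theta\sum_xf(x)J_t(x)\bigr)$. Since
$\theta|f|=O(\sqrt n)$, this is $e^{o(n)}$ by Lemma \ref{lem current}.
\end{proof}

\begin{prop}\label{prop reverse}
For the functions of Section \ref{sec test}, we have
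\[
\EE\prod_{a=1}^ng_a(X_a(0))\ge e^{-o(n)}\prod_{a=1}^n\EE\,g_a(X_a(0)).
\]
\end{prop}

\begin{proof}
Put $u_t=\EE_\QQ U_t$. By Proposition \ref{prop smooth} and Jensen's inequality,
$\EE_\QQ W_t\le u_t+o(n)$. By \eqref{tilt} and Lemma \ref{lem moment},
$\EE_\QQ\,e^{\theta V_t-W_t}\le e^{o(n)}$. Applying Jensen's inequality again, we
get
\[
\theta\,(u_{t+1}-u_t)=\theta\,\EE_\QQ V_t\le u_t+\epsilon_n,\qquad1-n\le t\le-1,
\]
where $0\le\epsilon_n=o(n)$ does not depend on $t$. Since $u_{1-n}=0$, it follows
that
\[
u_0\le(1+1/\theta)^n\,\epsilon_n\le e^{5R^2}\epsilon_n=o(n).
\]
Thus $\EE H_0=H_*\,\EE_\QQ\,e^{-W_0}\ge H_*\,e^{-\EE_\QQ W_0}\ge H_*\,e^{-o(n)}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We have $\varphi_v(y)\le y^2/(2v)$ and $a\le v_an$. By the central limit theorem,
\[
\EE\,g_a(X_a(0))\ge\EE\exp\Bigl(-\frac{\Sigma_{a-1}^2}{2v_an}\Bigr)
=\Bigl(1+\frac a{v_an}\Bigr)^{-1/2}+o(1)\ge\frac1{\sqrt2}-o(1),
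\]
uniformly in $a$. Combining this with Lemmas \ref{lem CS}, \ref{lem permanent}
and Proposition \ref{prop reverse}, we obtain
\[
\liminf_{n\to\infty}\frac1n\log\bigl(n^{n/2}\,\PP(\En)\bigr)\ge
1-\frac1N\sum_{k=1}^N\log\Bigl(2\int_\R e^{-2\varphi_{k/N}}\Bigr).
\]
As $R\to\infty$, the integral tends to $\sqrt{\pi k/N}$. If we then let
$N\to\infty$, the right-hand side tends to
\[
1-\int_0^1\log(2\sqrt{\pi v})\,dv=\frac32-\log(2\sqrt\pi).
\]
Proposition \ref{prop upper} gives the same number as an upper bound for the
$\limsup$. By \eqref{prob}, Theorem \ref{main} is proved. \qed

\begin{rem}
The error term is $O(n^{0.97})$ in the upper bound, but only $o(n)$ in the lower
bound. We do not determine its true order.
\end{rem}

\section{Proofs of auxiliary lemmas}\label{sec proofs}

\subsection{Proof of Lemma \ref{lem sweep}}\label{pf sweep}
We first consider a random word. Let $\mathsf T=16L^2\log L$, and let the letters
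$1,\dots,L-1$ arrive during the time $\mathsf T$ as independent Poisson processes
of rate $1$. The resulting permutation is the identity with probability
$\operatorname{tr}(e^{-\mathsf T\Lambda/2})/L!$, where $\Lambda=\sum_k(1-s_k)$ acts
in the regular representation of $S_L$.

We bound the trace by comparison with random transpositions, as in
\cite{DSh,DSC}. A transposition is a product of fewer than $2L$ simple
transpositions, each used at most twice. By the Cauchy--Schwarz inequality,
$1-(i,j)\le4L\Lambda$ as quadratic forms. So
$\sum_{i<j}(1-(i,j))\le2L^3\Lambda$.

Consider an irreducible representation of shape $\lambda$ with $\lambda_1=L-m$.
The element $\sum_{i<j}(i,j)$ acts on it as the sum of the contents of $\lambda$,
which is at most $L(\lambda_1-1)/2$. Hence $\Lambda\ge m/(4L^2)$ on this
representation. The squares of the dimensions of all such representations add up
to at most $\binom Lm^2m!\le L^{2m}/m!$. Therefore
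\[
\operatorname{tr}(e^{-\mathsf T\Lambda/2})\le
\sum_{m\ge0}\frac{L^{2m}}{m!}\,e^{-\mathsf Tm/(8L^2)}=e .
\]

A \emph{chain} is a sequence of arrivals at increasing times in which successive
letters differ by at most $1$. Since $q\ge10\mathsf T$, the expected number of
chains of length $q$ is at most $L(3\mathsf T)^q/q!\le L(3e/10)^q\le1/2$.

Suppose that there is no such chain. Sort the arrivals by the length of the
longest chain ending at them, and break ties by the letter. This exchanges only
commuting letters and produces a subword of $(1,\dots,L-1)^q$. Let $p$ be the
probability of the identity for the word $(1,\dots,L-1)^q$. By Lemma
\ref{lem censor}, the subword gives the identity with probability at least $p$.
Hence $p/2\le e/L!$. By the same lemma, no permutation has probability greater
than $p$. \qed

\subsection{Proof of Lemma \ref{lem current}}\label{pf current}
For an active pipe, put $j_a(y)=p_a(a+1+y)\,b_a(t,a+1+y)$. For all other
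$a\in\Z$, put $j_a=0$. Then $\sum_y|j_a(y)|\le\beta$. The function $j_a$ is odd,
because $g_a$ is symmetric about $a+1$. Since $J_t(x)=\sum_yj_{x-1-y}(y)$, pairing
$y$ with $-y$ gives
\begin{equation}\label{pairs}
\sum_x|J_t(x)|\le\frac12\sum_{a,y\in\Z}|j_a(y)-j_{a+2y}(y)| .
\end{equation}
We split the pairs $(a,y)$ into three groups.

First, let $|y|>n^{0.55}$. The function $\log h_a(t,\cdot)$ is $\beta$-Lipschitz.
By Jensen's inequality, $h_a(1-a,a+1)\ge e^{-\beta\sqrt n}\,h_a(t,a+1)$. Together
with Hoeffding's inequality this gives
\[
p_a(a+1+y)\le\exp\bigl(R+\beta|y|-y^2/(2n)\bigr).
\]
So these pairs contribute $o(1)$ to \eqref{pairs}.

Second, let $|y|\le n^{0.55}$, and let $a$ be within $n^{0.9}$ of one of the
points $-t,\,0,\,n/N,\,2n/N,\dots,n$. Then $a$ and $a+2y$ both lie in a fixed set
of $O(n^{0.9})$ integers. These pairs contribute $O(n^{0.9}\beta)=o(\sqrt n)$.

For the remaining pairs, either neither of $a$ and $a+2y$ is an active pipe, or
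both are active and $v_a=v_{a+2y}$. In the latter case, put $m=a+t-1$ and
$g(u)=g_a(a+1+u)$. Then $m\ge n^{0.9}-1$. If $y\not\equiv m\pmod2$, both terms
vanish. Otherwise,
\[
j_{a+2y}(y)=j_a(y)\cdot\frac{\PP(\Sigma_{m+2y}=y)}{\PP(\Sigma_m=y)}\cdot
\frac{\EE\,g(\Sigma_{a-1})}{\EE\,g(\Sigma_{a+2y-1})}\,.
\]
For $k\equiv y\pmod2$ and $k\ge|y|$, we have
\[
\frac{\PP(\Sigma_{k+2}=y)}{\PP(\Sigma_k=y)}=\frac{(k+1)(k+2)}{(k+2)^2-y^2}\,.
\]
So the first ratio is $\exp O(|y|/m+|y|^3/m^2)=1+o(1)$. The second ratio is
$1+o(1)$, since $\log g$ is $\beta$-Lipschitz and
$\EE\,e^{\pm\beta|\Sigma_{2|y|}|}=1+o(1)$. All these estimates are uniform, so
the third group contributes $o(n\beta)=o(\sqrt n)$. \qed

\subsection{Proof of Lemma \ref{lem permanent}}\label{pf permanent}
Put $\Gamma_a=\sum_{y\in\Z}g_a(2\lceil y/2\rceil)^2$. This is a Riemann sum, and
$\Gamma_a=(1+o(1))\sqrt n\int e^{-2\varphi_{v_a}}$ uniformly in $a$. Let
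$Y_1,\dots,Y_n$ be independent random integers, where $Y_a=y$ with probability
$g_a(2\lceil y/2\rceil)^2/\Gamma_a$. We must show that they are distinct with
probability at most $e^{-n+o(n)}$.

Let $m=\lfloor n^{1/4}\rfloor$ and $k=\lfloor n/m\rfloor$. Divide $\Z$ into the
intervals $I_c=\{(c-1)m+1,\dots,cm\}$, $c\in\Z$, and let $\nu_c$ be the number of
the $Y_a$ in $I_c$. On each interval, the law of $Y_a$ is constant up to a factor
$e^{O(\beta m)}$. Condition on the intervals containing the $Y_a$. Then they are
distinct with probability at most
\[
e^{O(n\beta m)}\prod_c\frac{m(m-1)\cdots(m-\nu_c+1)}{m^{\nu_c}}\,.
\]
For $1\le c\le k$ we bound the $c$-th factor by $(m!/m^m)\,m^{m-\nu_c}$, and for
the other $c$ we bound it by $1$. Let $\nu$ be the number of the $Y_a$ outside
$[1,km]$. Then $\sum_{c=1}^k(m-\nu_c)\le\nu$. So the $Y_a$ are distinct with
probability at most
\[
e^{O(n\beta m)}\,(m!/m^m)^k\ \EE\,m^\nu .
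\]
The first factor is $e^{O(n^{3/4})}$. The second is $e^{-n+o(n)}$ by Stirling's
formula. Finally, $|Y_a-a|\ge u$ with probability $O(e^{-u/\sqrt n})$, uniformly
in $a$. So $\EE\,\nu=O(\sqrt n)$, and by independence
$\EE\,m^\nu\le e^{m\EE\nu}=e^{O(n^{3/4})}$. \qed

\end{document}
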